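\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\occ}[1]{\langle#1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bias hastens consensus on a connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the process in which the ends of a random edge of a connected graph agree on one of their two strategies, taking the higher with probability $p$. For two strategies we show that, on every graph and from every starting state, a strategy conditioned to win spreads stochastically faster as $p$ moves away from $1/2$. For any fixed number of strategies and a uniformly random start, we then prove that the mean time to consensus is strictly increasing in $p\in[0,1/2]$ on every sufficiently large connected graph. This confirms a conjecture of Haslegrave and Puljiz for all but finitely many graphs. We also find the asymptotic maximum of the mean time over all graphs for each $p<1/2$.

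\textit{AMS: 60K35; 60E15; 60J27.}
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected simple graph on a set $V$ of $n\geq2$ vertices, each playing a strategy from $[m]=\{1,\ldots,m\}$. Unless we say otherwise, the initial state is uniform on $[m]^V$. A step consists of sampling a uniformly random edge, whose ends then settle on one of their two strategies: the higher with probability $p$, and otherwise the lower. Reversing the order of the strategies exchanges $p$ and $1-p$, so we take $p\leq1/2$. For $m=2$ this is the \textit{biased voter model}, which goes back to the tumour growth model of Williams and Bjerknes \cite{WB}, and $1-2p$ measures the strength of selection.

Haslegrave and Puljiz \cite{HP} proved that for $G=K_n$ and $m=2$ the mean time to consensus increases with $p\in[0,1/2]$. On the basis of computations they conjectured the same for every connected graph. The obvious coupling does not give this, since lowering $p$ helps one strategy to finish but hinders the other, and the coupling is lost if we condition on the winner.

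The conditional time is a basic quantity in population genetics. Maruyama and Kimura \cite{MK} found that, without spatial structure, it is the same for favourable and for unfavourable mutants. Hathcock and Strogatz \cite{HS} studied its dependence on fitness for the Moran process on cliques and cycles, and Alcalde Cuesta, Guerberoff and Lozano Rojo \cite{AGL} recently showed that on any graph its mean decreases beyond some value of the fitness. Monotonicity cannot be taken for granted: Altrock, Gokhale and Traulsen \cite{AGT} gave birth--death chains in which a bias slows down conditional fixation. The closest analogues of our first result concern branching processes, where individuals do not compete for space. Lyons, Peled and Schramm \cite{LPS} proved that Poisson Galton--Watson trees conditioned to survive increase stochastically with the parameter. Broman \cite{Bro} proved this for certain binomial laws, and observed that it fails for some other families.

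In Section \ref{cond} we show that the two-strategy process conditioned on its winner increases stochastically with the bias, for any graph, starting state and sequence of sampled edges. It follows that the time to consensus is stochastically monotone in $p$ on every graph if the vertices start with distinct strategies in a random order. The idea is to use a three-state process which preserves order, and within which conditioned processes with different biases can all be realised.

Another question raised in \cite{HP} is which graphs are slowest. It was answered there asymptotically for $p=0$ and $m=2$, and Iwamasa and Masuda \cite{IM} have investigated the unbiased case. In Section \ref{slow} we give the asymptotic answer for all fixed $m$ and $p<1/2$. For $m=2$ the largest mean number of steps is $(1+o(1))n^2\log n/(1-2p)^2$.

In Section \ref{dual} we prove the conjecture, for every $m$, on all graphs with at least $n_0(m)$ vertices. The remaining obstacle is that a stronger bias allows the winner to start from a smaller set, which works against monotonicity. We show that this loss is outweighed by the gain found in Section \ref{cond}. This comparison uses the size of the graph, and the conjecture remains open for graphs with fewer than $n_0$ vertices.

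Throughout we make use of branching and coalescing random walks. Their duality with the biased voter model, their reversibility, and their description as a thinning of that model are all known; see Sudbury and Lloyd \cite{SL}, Sturm, Swart and V\"ollering \cite{SSV}, and Hartarsky, Martinelli and Toninelli \cite{HMT}.

\section{Monotonicity of the conditioned process}\label{cond}

Write $q=1-p$, $\gamma=q-p$ and $\lambda=p/q$. We work in continuous time, sampling each edge at rate 1, and write $T$ for the time to consensus. The expected number of steps is then $e(G)\EE T$. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. As in \cite{HP}, an edge is \textit{significant} for a set $A$ if exactly one of its ends is in $A$. Put
\[f_k=\sum_{i=0}^{k-1}q^ip^{k-1-i},\qquad\text{so that}\qquad f_k=f_{k+1}+pqf_{k-1}.\]

When $m=2$, the gambler's ruin formula shows that a strategy played by $k$ vertices wins with probability $q^{n-k}f_k/f_n$ if it is the lower and $p^{n-k}f_k/f_n$ if it is the higher. In either case, conditioning it to win leaves the law of the sampled edges unchanged, and the set $A$ of vertices playing it evolves as follows. If $\abs A=k$ and an edge $xy$ with $x\in A$, $y\notin A$ is sampled, then $A$ becomes $A+y$ with probability $f_{k+1}/f_k$ and $A-x$ with probability $pqf_{k-1}/f_k$. We call this the \textit{conditioned process}, and write $t(A)$ for its expected time to reach $V$ from $A\neq\emptyset$. It governs the time to consensus for every $m$.

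\begin{lemma}\label{mixture}
The time $T$ is distributed as the time taken by the conditioned process to reach $V$ from a random set, which equals a given $k$-set with probability
\[\frac{f_k}{m^nf_n}\sum_{l=1}^m\big((l-1)p+(m-l)q\big)^{n-k}.\]
If instead the vertices start with distinct strategies in a uniformly random order, the same holds with a uniformly random singleton as the starting set.
\end{lemma}
\begin{proof}
Fix a finite sequence of edges. Let $a(A)$ be $f_{\abs A}/f_n$ times the probability that the conditioned process from $A$ has reached $V$ by the end of the sequence, with $a(\emptyset)=0$. Fix also a starting state and a strategy $l$, and let $A$ be the set playing $l$. For $v\notin A$ let $g_v=p$ if $v$ plays a lower strategy than $l$, and $g_v=q$ otherwise. We claim that
\begin{equation}\label{product}
\PP(\text{all vertices play $l$ at the end})=a(A)\prod_{v\notin A}g_v.
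\end{equation}
This is clear for the empty sequence, and we use induction. Let $xy$ be the first edge and let $a'$ correspond to the rest of the sequence. If $x,y\in A$ nothing changes. If $x,y\notin A$, then $A$ is unchanged and so is the mean of $g_xg_y$, because $qp^2+pq^2=pq$. If $x\in A$ and $y\notin A$, the claim follows from
\[g_ya'(A+y)+(1-g_y)g_y^2a'(A-x)=g_y\big(a'(A+y)+pq\,a'(A-x)\big)=g_ya(A).\]
Now sum \eqref{product} over $l$ and average over the starting state. For distinct strategies use $\sum_{l=1}^np^{l-1}q^{n-l}=f_n$.
\end{proof}

The conditioned process is more likely to grow when it is small, so we cannot compare two copies of it directly. We therefore enlarge the state space.

\begin{definition}
A \textit{coin} for an edge $e=\{x,y\}$ is a random set equal to $\{x\}$, $\{y\}$ or $e$ with probabilities $p$, $p$ and $\gamma$. The \textit{anchored process} has states $(A,Z)$ with $Z\subseteq A\subseteq V$; vertices in $A$ are \textit{active} and those in $Z$ are \textit{anchors}. When $e$ is sampled we take two independent coins. If $e$ meets $Z$, both its ends become active and $Z\cap e$ is replaced by the first coin. Otherwise both ends become active if the second coin is contained in $A$, and both become inactive if it is not.
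\end{definition}

If two copies use the same edges and coins, the pair of inclusions $A\subseteq A'$, $Z\subseteq Z'$ is preserved. The anchors on their own form a Markov process, the \textit{branching and coalescing walk}.

Suppose that $0\leq p'\leq p$ and $p>0$, and use primes for quantities defined with $p'$ in place of $p$. Put $\kappa=p'q'/q\leq p$, and define
\begin{equation}\label{psi}
\psi_0=0,\qquad\psi_1=1,\qquad\psi_{j+2}=(1-2\kappa)\psi_{j+1}+\kappa(p-\kappa)\psi_j.
\end{equation}
These numbers are non-negative, and $\psi_j=\big((q'-\kappa)^j-(p'-\kappa)^j\big)/(q'-p')$, interpreted by continuity if $p'=1/2$. So by the binomial theorem
\[\Lambda'_A(Z)=\kappa^{\abs A-\abs Z}\psi_{\abs Z}/f'_{\abs A}\]
is a probability distribution on the non-empty subsets of $A$. Write $\Lambda_A$ for the case $p'=p$. Under $\Lambda_A$, vertices of $A$ are chosen independently with probability $1-\lambda$, conditioned on at least one being chosen; if $p=1/2$ a single uniform vertex is chosen.

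The case $p'=p$ of the next lemma is a form of the thinning relation of \cite{SL,SSV}. The new point is that the same dynamics can also produce any stronger bias.

\begin{lemma}\label{step}
The distribution $\Lambda'_A$ stochastically dominates $\Lambda_A$. Suppose that $Z$ has law $\Lambda'_A$, and make one step of the anchored process with parameter $p$ from $(A,Z)$, on a given edge. Then the new active set $B$ is distributed as after a step of the conditioned process with parameter $p'$. Given $B$, the law of the new set of anchors is stochastically dominated by $\Lambda'_B$, and equals it if $p'=p$.
\end{lemma}
\begin{proof}
The first statement is trivial if $\gamma=0$ or $\kappa=0$. Otherwise $\psi_{j+1}/(\kappa\psi_j)\geq\gamma/p$, so $\Lambda'_A(Z)/\Lambda_A(Z)$ increases with $\abs Z$. This suffices, as both laws are uniform given $\abs Z$.

Let the edge be $xy$ and let $k=\abs A$. If $x,y\notin A$ nothing happens. Otherwise fix the anchors outside $\{x,y\}$, and suppose there are $j$ of them. We list the weights of the four possibilities $\emptyset,\{x\},\{y\},\{x,y\}$ for the anchors on the edge, omitting a common factor. When both ends are active, the weights we are aiming for are
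\begin{equation}\label{target}
\kappa^2\psi_j,\qquad\kappa\psi_{j+1},\qquad\kappa\psi_{j+1},\qquad\psi_{j+2}.
\end{equation}

If $x,y\in A$ these are also the weights before the step. The step keeps the first and shares out the other three in the ratio $p:p:\gamma$. In \eqref{target} the last weight is at least a fraction $1-2\kappa\geq\gamma$ of those three, so we can recover \eqref{target} by adding anchors.

If $x\in A$ and $y\notin A$, then before the step $x$ is an anchor with weight $\psi_{j+1}$ and is not with weight $\kappa\psi_j$. It becomes inactive with weight $q\kappa\psi_j=p'q'\psi_j$. Hence $B=A-x$ with probability $p'q'f'_{k-1}/f'_k$, and in that case the anchors have law $\Lambda'_{A-x}$. The outcomes with $B=A+y$ have weights
\[p\kappa\psi_j,\qquad p\psi_{j+1},\qquad p\psi_{j+1},\qquad\gamma\psi_{j+1}.\]
By \eqref{psi} these have the same sum as \eqref{target}. Since $\kappa\leq p$, each of the first three is at least its counterpart in \eqref{target}, and moving the excess to $\{x,y\}$ only adds anchors. If $p'=p$ then $\kappa=p$, and nothing is moved in either case.
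\end{proof}

\begin{theorem}\label{coupling}
Let $0\leq p'\leq p\leq1/2$. For any graph, non-empty starting set and sequence of sampled edges, the conditioned processes with parameters $p$ and $p'$ can be coupled so that the first is contained in the second at all times.
\end{theorem}
\begin{proof}
We may assume that $p>0$. Let $A$ be the starting set, and choose $Z\subseteq Z'$ with laws $\Lambda_A$ and $\Lambda'_A$. Run anchored processes from $(A,Z)$ and $(A,Z')$, both with parameter $p$ and with the same coins. By Lemma \ref{step}, after each step we can add anchors to the second process so that, given the history of its active set, its anchors have law $\Lambda'_B$, where $B$ is the current active set. The first process needs no additions. The two active sets are therefore conditioned processes with parameters $p$ and $p'$, and both the steps and the additions preserve the order.
\end{proof}

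Together with Lemma \ref{mixture}, this gives the following.

\begin{theorem}
On any connected graph, $T$ is stochastically increasing in $p\in[0,1/2]$ in each of these cases:
\begin{enumerate}
\item $m=2$, the starting state is fixed, and we condition on a given strategy winning;
\item the vertices start with distinct strategies in a uniformly random order.
\end{enumerate}
\end{theorem}

We record some quantitative consequences for later use. For $Z\neq\emptyset$, let $\tau(A,Z)$ be the expected time until all vertices are active in the anchored process with parameter $p$. It is decreasing in $A$ and in $Z$. Since the added anchors can only help, the proof of Theorem \ref{coupling} gives
\begin{equation}\label{gain}
t'(A)\leq\sum_Z\Lambda'_A(Z)\tau(A,Z),\qquad\text{with equality if }p'=p.
\end{equation}

\begin{lemma}\label{crude}
We have $t(A)\leq n^2/3$, and $\PP(T>t)\leq2^{-\lfloor t/n^2\rfloor}$ from any starting state. If $A\neq V$ then $t(A)-f_{n-1}/((n-1)f_n)$ is non-decreasing in $p\in[0,1/2]$.
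\end{lemma}
\begin{proof}
For the first bound we may take $p=1/2$. Then each significant edge increases $\abs A^2$ by 3 on average, and such edges are sampled at rate at least 1. Markov's inequality and the Markov property give the tail bound for the conditioned process, and \eqref{product} transfers it to $T$.

Let $F(V)=0$, $F(V-v)=1-\deg(v)/(n-1)$, and $F=1$ on all other sets. Since $F$ is decreasing, the mean of its integral along the conditioned process is non-decreasing in $p$. The process leaves $V-v$ at rate $\deg(v)$, and on average it makes $f_{n-1}/f_n$ departures from sets of size $n-1$. So this mean is the expression in the statement.
\end{proof}

\section{The slowest graphs for a fixed bias}\label{slow}

The set of vertices playing strategy 1 may be constructed with one coin for each sample: both ends join the set if the coin meets it, and both leave otherwise. Tracing this rule backwards gives the usual duality. If $A_t$ is the set playing 1 at time $t$, and $\xi^B_t$ is an independent branching and coalescing walk started from $B$, then
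\begin{equation}\label{duality}
\PP(A_t\cap B=\emptyset)=\PP(A_0\cap\xi_t^B=\emptyset).
\end{equation}
We use this to show that the \textit{jellyfish} graphs of \cite{HP}, which are cliques with pendant paths attached, are asymptotically slowest for every fixed bias.

\begin{theorem}
Fix $m\geq2$ and $p<1/2$. The maximum over connected $n$-vertex graphs of the expected number of steps until consensus is
\[(1+o(1))\frac{n^2\log n}{2\delta},\qquad\text{where}\quad\delta=\frac{(m-1)\gamma^2}{m(mq-\gamma)}.\]
\end{theorem}
\begin{proof}
Put $w=1-(1-\lambda)/m$, so that $\delta=1-qw-p/w$. Fix a vertex $v$, and let $X_t$ be the number of vertices playing 1 in a process where only $v$ does so initially. By Lemma \ref{step}, we may obtain $\xi_t^{\{v\}}$ by running the conditioned process from $\{v\}$ to a set $B$ and then sampling from $\Lambda_B$. If $\abs B=k$, the mean of $(1-1/m)^{\abs Z}$ under $\Lambda_B$ is $(w^k-\lambda^k)/(1-\lambda^k)$. The conditioned process has density $(1-\lambda^{X_t})/(1-\lambda)$ with respect to the unconditioned one. So for a uniform start \eqref{duality} gives
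\begin{equation}\label{onepoint}
\PP(v\notin A_t)=\frac{\EE(w^{X_t}-\lambda^{X_t})}{1-\lambda},
\end{equation}
where $0^0=1$. Until $X_t$ is absorbed it jumps at rate at least 1, so $\ee^{\delta t}w^{X_t}$, stopped at absorption, is a supermartingale. Hence $\PP(T>t)\leq n(\ee^{-\delta t}+w^n)/(1-\lambda)$. Using this for $t\leq n^3$ and Lemma \ref{crude} for larger $t$ gives $\EE T\leq\delta^{-1}\log n+O(1)$. The upper bound follows because $e(G)<n^2/2$.

For the lower bound, take a jellyfish with $\lfloor n/\log^3n\rfloor$ pendant paths, each of $h=\lceil\log^2n\rceil$ vertices. It has $(1-o(1))n^2/2$ edges. Let $t=(1-\varepsilon)\delta^{-1}\log n$, where $0<\varepsilon<1$. The clique can influence the far end of a path by time $t$ only if $h$ particular edges are sampled in order, which has probability at most $t^h/h!=o(1/n)$. We may therefore treat the paths as separate graphs, carrying independent processes.

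If $v$ is the end of such a path, $X_t$ is a random walk with rates $q$ up and $p$ down, until it hits $0$ or $h$. Changing measure by $\ee^{\delta t}w^{X_t-1}$ gives rates $qw$ and $p/w$. Since $w\geq(1+\lambda)/2>\sqrt\lambda$, the new walk drifts upwards, and the probability that it is not absorbed by time $t$ is bounded away from 0. As $w^k-\lambda^k\geq(1-\lambda/w)w^k$ for $k\geq1$, it follows from \eqref{onepoint} that $\PP(v\notin A_t)\geq cn^{\varepsilon-1}$ for some constant $c>0$. Also $\PP(v\in A_t)\geq1/m$, by \eqref{duality}. So with high probability one end plays 1 at time $t$ and another does not, giving $T>t$.
\end{proof}

\section{Branching and coalescing walks}\label{dual}

To prove the conjecture we must compare the benefit of an extra anchor with the cost of losing an active vertex. Both are most easily seen by running the anchored process backwards. In this section $m\geq2$ is fixed, $n$ is large and $0<p<1/2$. The letters $c$ and $C$ denote positive constants depending only on $m$, whose values may change. Put $s=\gamma n$, $\ell=\log^2n$ and $\pi=\Lambda_V$.

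Consider a process with a set $\zeta_t$ of anchors and a disjoint set $\omega_t$ of \textit{walkers}; the other vertices are \textit{empty}. Initially $\zeta_0$ has law $\pi$ and $\omega_0=V\setminus\zeta_0$. Suppose that $e$ is sampled. If it meets $\zeta$, then $\zeta\cap e$ is replaced by a coin and any walker on $e$ is removed. If it meets $\omega$ but not $\zeta$, then $\omega\cap e$ is replaced by a coin. Thus $\xi_t=\zeta_t\cup\omega_t$ is a branching and coalescing walk started from $V$. Under $\pi$, the set $\zeta\cap e$ is distributed as a coin given that it is non-empty and given the other anchors. So each step of $\zeta$ is reversible with respect to $\pi$.

A sample of an edge carrying a walker is \textit{ordinary} if the other end is empty and the coin is a singleton, and is an \textit{incident} otherwise. We place \textit{marks} on some empty vertices, starting with none, according to the following rules.
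\begin{itemize}
\item After an ordinary sample, the end left empty is marked and the other is not.
\item An incident erases all marks in the graph.
\item A sample of an edge carrying an anchor erases any mark on that edge.
\item If both ends of the sampled edge are empty, they exchange their marks with probability $1/2$.
\end{itemize}
Write $R_t$ for the number of walkers, $N_t$ for the sum of their degrees, and $D_t$ for the number of marks. Note that $R_t\leq N_t$, and that $D_t=0$ if $R_t=0$.

Now run the anchored process for time $t$ from $(A,Z)$. Take the set of non-anchors at time $t$ and follow it backwards. On passing a sample of $e$, delete both ends from the set if $e$ carries an anchor. Otherwise, if the set meets $e$, replace its intersection with $e$ by the second coin. Let $O(Z)$ be the resulting set at time 0. It does not depend on $A$, it decreases as $Z$ increases, and all vertices are active at time $t$ if and only if $O(Z)\subseteq A$.

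\begin{lemma}\label{reverse}
If $Z$ has law $\pi$, then $(Z,O(Z))$ has the law of $(\zeta_t,\omega_t)$. Given the value of this pair, the expected number of vertices $b\notin Z\cup O(Z)$ with $O(Z+b)\neq O(Z)$ is at least the corresponding conditional expectation of $D_t$.
\end{lemma}
\begin{proof}
The first statement, for whole trajectories, follows from reversibility. Condition on the sampled edges, the trajectory of the anchors and the second coins. The first coins of samples not involving anchors are still independent coins. Follow an extra anchor forwards from $b$, choosing a uniform element of the first coin whenever an edge at its position is sampled, up to the first such edge which meets $\xi$. This path moves to a uniformly random end of each earlier edge, so it has the same law as the path which traces the history of a possible mark at $b$. The vertex $b$ is marked precisely when this path stops at an ordinary sample which, in the time direction of the walkers, is followed by no incident. In that case the extra anchor removes the walker concerned. As the walkers make only ordinary moves afterwards, it is never replaced.
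\end{proof}

Let $\nu=\EE\abs{\zeta_t}$, so that $1\leq\nu\leq1+n(1-\lambda)\leq1+2s$. The second part of the next lemma extends a familiar negative correlation property of coalescing walks (see van den Berg and Kesten \cite{BK}).

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $\EE\abs{\xi_t}$ decreases to $\nu$, and $\EE R_t\leq n2^{-\lfloor t/n^2\rfloor}$.
\item $\Var\abs{\xi_t}\leq\EE\abs{\xi_t}$.
\item $\PP(y\in\zeta_t,\,x\in\omega_t)\leq(\nu/n)\PP(x\in\xi_t)$ for all $x,y\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{duality}, $\PP(x\in\xi_t)$ is the probability that strategy 1, started only at $x$, survives to time $t$. The probability that it wins is $(1-\lambda)/(1-\lambda^n)=\PP(x\in\zeta_t)$. So (1) follows from Lemma \ref{crude}. For (3), note that $O(Z)\subseteq O(\emptyset)$, and that $O(\emptyset)$ is independent of $Z$ and distributed as $\xi_t$.

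For (2), let $d_t(B)$ be the probability that the higher of two strategies, started on $B$, is extinct by time $t$. By \eqref{duality} and \eqref{product}, $\PP(\xi_t\cap B=\emptyset)=\lambda^{\abs B}d_t(B)$. So it suffices to show that $d_t(\{x,y\})\leq d_t(\{x\})d_t(\{y\})$ for $x\neq y$. Construct the set playing the higher strategy from all starting sets at once, as follows. For each ordered pair $(v,v')$ of neighbours, $v$ copies $v'$ at rate $p$, and at rate $\gamma$ it leaves the set unless $v'$ belongs to it. This construction preserves inclusion, so $d_t$ is a decreasing function of $B$. The sets $B^x_r$ and $B^y_r$ started from $\{x\}$ and $\{y\}$ are disjoint, and both lie in the set started from $\{x,y\}$. They change simultaneously only when one takes a vertex from the other. So the martingales $d_{t-r}(B^x_r)$ and $d_{t-r}(B^y_r)$ never jump together in the same direction, and their product is a supermartingale. Hence
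\[d_t(\{x,y\})\leq\PP(B^x_t=B^y_t=\emptyset)\leq d_t(\{x\})d_t(\{y\}).\qedhere\]
\end{proof}

For the next two lemmas assume that $s\leq C_1\log n$, where $C_1=C_1(m)$ will be chosen later. Put $u=\lambda/(m-1+\lambda)$, so that $\lambda/m\leq u\leq1/m$. For a non-negative function $F$ of the state which vanishes when $R=0$, define
\[\occ F=\int_0^\infty\EE\big(u^{\abs{\xi_t}}F_t\big)\,dt.\]
By Lemma \ref{basic}(1) and stationarity of $\zeta$, any family $\mathcal A$ of sets satisfies
\begin{equation}\label{rare}
\int_0^\infty\PP(R_t\geq1,\,\zeta_t\in\mathcal A)\,dt\leq n^3\pi(\mathcal A)+O(n^32^{-n}).
\end{equation}
Now $R$ changes by one at a time, and leaves the value 1 at rate less than $n$, so it spends expected time at least $1/(2n)$ there. For large $C$ we have $\pi(\abs\zeta>C\log n)\leq n^{-5}$. By \eqref{rare}, there is therefore a constant $C_2$ such that
\begin{equation}\label{lower}
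\occ R\geq n^{-C_2}.
\end{equation}
We call errors of size $O(n^{-C_2-1})$ \textit{negligible}. If $F$ is bounded by a power of $n$, states with $\abs\xi>\ell$ contribute less than any power of $n$ to $\occ F$, and we shall ignore them.

\begin{lemma}\label{short}
We have $\occ N\leq\ell^C\occ D$.
\end{lemma}
\begin{proof}
For $F$ as above, $u^{\abs\xi}F$ ends at 0. So the expected sum of its upward jumps is at most the expected sum of its downward jumps. Call a sample \textit{exceptional} if both ends are in $\xi$, or if one is and the coin is the whole edge. These include all incidents and all changes of $\abs\xi$, and they occur at rate at most $\abs\xi^2+s\abs\xi\leq2\ell^2$.

We first bound $\occ R$. Let $\mathcal B_0$ be the set of states with a mark. For $d\geq1$, let $\mathcal B_d$ consist of these together with the states in which some walker is within distance $d$ of an empty vertex. A given mark can be destroyed only by an exceptional sample or by meeting an anchor. A given empty vertex is filled at rate at most $\ell$, and any sample at a given walker is exceptional or leaves a mark. Thus, in $\mathcal B_d$, downward jumps of $u^{\abs\xi}\one_{\mathcal B_d}$ occur at rate at most $3\ell^2$.

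From $\mathcal B_{d+1}\setminus\mathcal B_d$ the process enters $\mathcal B_d$, without changing $\abs\xi$, at rate at least $p\geq1/3$. For $d=0$ an ordinary sample does this. For $d\geq1$, the internal vertices of a shortest path from the walkers to the empty vertices are anchors, and it suffices for the last of them to move to the empty end. Comparing upward and downward jumps gives
\begin{equation}\label{chain}
\occ{\one_{\mathcal B_{d+1}}}\leq C\ell^2\occ{\one_{\mathcal B_d}},
\end{equation}
apart from the ignored states.

If $R\geq1$ and the state is not in $\mathcal B_{d+1}$, such a shortest path contains $d$ consecutive anchors with no empty neighbours, and hence of degree at most $\ell$. There are at most $n\ell^{d-1}$ paths of $d$ vertices with such degrees. Each consists of anchors with $\pi$-probability at most $(1-\lambda)^{d-1}\leq(2\gamma)^{d-1}$. By \eqref{rare}, these states contribute negligibly to $\occ R$ if $d$ is a large constant. Since $R\leq\ell$, \eqref{chain} and \eqref{lower} now give $\occ R\leq\ell^C\occ D$.

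Finally take $F=D$. At least $N-R(D+\abs\xi)$ edges join a walker to an unmarked empty vertex, and each increases $D$ at rate $2p$ without changing $\abs\xi$. Downward jumps of $u^{\abs\xi}D$ come only from exceptional samples and from marks meeting anchors, so they cause a loss at rate at most $3\ell^2u^{\abs\xi}D$. Hence $\occ N\leq C\ell^2(\occ D+\occ R)$, and the result follows.
\end{proof}

When the bias is very weak we need much more: on average there are many marks for each walker.

\begin{lemma}\label{long}
If $s\leq\sqrt{\log n}$ then $\occ R\leq n^{-1/50}\occ D$.
\end{lemma}
\begin{proof}
The $\pi$-probability that $\abs\zeta>\log n/\sqrt{\log\log n}$ is smaller than any power of $n$. By \eqref{rare} we may ignore such states, and in all others $u^{\abs\zeta}=n^{-o(1)}$. So if $\occ F_0$ is defined like $\occ F$, but with weight $u^R$ in place of $u^{\abs\xi}$, the two differ by a factor $n^{o(1)}$ for each function $F$ used below.

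First we show that
\begin{equation}\label{many}
\occ N\geq n^{1/4-o(1)}.
\end{equation}
Let $K=24\nu$, choose $t_0$ with $\EE\abs{\xi_{t_0}}=K$, and put $t_1=t_0+n^{1/2}$. By Lemma \ref{basic}(2) and the inequalities of Chebyshev and Markov,
\[\PP(R_{t_0}=0)\leq\PP(\abs{\xi_{t_0}}\leq K/2)+\PP(\abs{\zeta_{t_0}}>K/2)\leq1/4.\]
If $\PP(R_{t_1}\geq1)\geq1/2$, then $\PP(1\leq R_t\leq4K)\geq1/4$ throughout $[t_0,t_1]$, and \eqref{many} follows since $u^{4K}=n^{-o(1)}$. If not, then with probability at least $1/4$ the last walker is removed by an anchor during $[t_0,t_1]$. By Lemma \ref{basic}(3), the expected number of walkers removed by anchors in this interval from vertices of degree at most $n^{1/4}$ is at most $n^{3/4}K\nu/n=o(1)$. So with probability at least $1/5$ the last walker is removed from a vertex of larger degree. This happens at rate at most $n^{-1/4}\abs\zeta N\one_{R=1}$, and again \eqref{many} follows.

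By Lemma \ref{short} we may assume that $\occ N\leq n^{1/40}\occ R$, and then $\occ R\geq n^{1/5}$. Put $L=n^{1/10}$ and $h=\lceil n^{1/40}\rceil$. Start from any state with $R\geq1$, and let $I$ be the event that an incident occurs within time $L$. We claim that
\begin{equation}\label{window}
\EE(D_L\one_{I^c})\geq h\big(1/2-2\PP(I)\big).
\end{equation}
Put distinct labels on the vertices, and at each sample swap the two labels with probability $1/2$, independently of the coins used by the anchors. We can arrange that walkers follow their labels at ordinary samples, and that marks do so when both ends are empty. Fix the label $z$ of one walker. Its \textit{companions} are the first $h$ distinct labels with which it shares a sampled edge.

We check that all $h$ companions appear by time $L$ with probability at least $1/2$. A label performs a random walk. By \eqref{duality} for $p=1/2$, its chance of being at $y$ after time $r$ is at most the chance that an unbiased strategy started only at $y$ survives that long. The number of vertices playing this strategy is a simple random walk jumping at rate at least 1 until absorbed, so this chance is at most $1/n+C/\sqrt r$. The positions of two labels form a symmetric exclusion process. In such a process, started from a fixed set, the probability that two given vertices are both occupied is at most the product of the individual probabilities (Liggett \cite[Proposition VIII.1.7]{Lig}). Choose one neighbour for each vertex, and let $M$ be a set of at most $h$ labels other than $z$. From any arrangement of the labels, the probability that after time $r$ the chosen neighbour of the position of $z$ holds a label in $M$ is therefore at most $4h(1/n+C/\sqrt r)$. This is at most $1/2$ for $r\geq r_0$, where $r_0$ is a large constant multiple of $h^2$. So with probability at least $1/3$, the label $z$ has a neighbouring label outside $M$ for a quarter of the interval $[r_0,2r_0]$. While this is so it meets such a label at rate at least 1, and hence it meets one by time $2r_0$ with probability at least $1/3-\ee^{-r_0/4}$. The expected time to find all the companions is thus $O(h^3)=o(L)$, as required.

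Unless $I$ occurs, a companion which has appeared is marked at time $L$, provided it has not since shared a sampled edge with an anchor. Reversing the decision to swap at its first meeting with $z$ preserves the measure, leaves the anchors unchanged, and exchanges the later paths of the two labels. So the probability that it appears and then meets an anchor by time $L$ is at most the probability that $z$ meets an anchor by time $L$, which is at most $\PP(I)$. Summing over the companions proves \eqref{window}.

Only incidents change $R$. Those which do not decrease it occur at rate at most $\gamma N$, and the number of changes from $r$ to $r-1$ exceeds the number from $r-1$ to $r$ by at most 1. So the expected sum over incidents of the value of $u^R$ just beforehand is at most $1+2\gamma\occ N_0$. Apply \eqref{window} at each time $t$ with $R_t\geq1$, multiply by $u^{R_t}$ and integrate. This gives
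\[\occ D_0\geq h\Big(\tfrac12\occ{\one_{R\geq1}}_0-2L\big(1+2\gamma\occ N_0\big)\Big).\]
The first term in the bracket is at least $n^{-o(1)}\occ R$, and by our assumption the second is $O(n^{-1/10}\occ R)$. Hence $\occ D\geq n^{1/40-o(1)}\occ R$.
\end{proof}

\subsection{Monotonicity of the mean time to consensus}

Let $t_k$ be the average of $t(A)$ over $k$-sets, with $t_0=t_1$, and let $b_k$ be the probability that a $\operatorname{Bin}(n,1/m)$ variable equals $k$. Lemma \ref{mixture} says that
\begin{equation}\label{mean}
\EE T=\sum_kb_kH(k)t_k,\qquad H(k)=\rho_k\sum_{l=0}^{m-1}\beta_l^{n-k},
\end{equation}
where $\rho_k=(1-\lambda^k)/(1-\lambda^n)$ and $\beta_l=1-l(1-\lambda)/(m-1)$. Note that $k/n\leq\rho_k\leq H(k)$ and $\sum_kb_kH(k)=1$. All these quantities are rational functions of $p$, continuous on $[0,1/2]$, and a dot will denote differentiation with respect to $q$. Call $k$ \textit{central} if $n/(2m)\leq k\leq3n/4$. The other values have total binomial probability at most $\ee^{-cn}$.

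\begin{lemma}\label{weights}
For all $k$ we have $\abs{\dot H(k)}\leq\gamma n^C$. If $k$ is central then $\abs{\dot H(k)}\leq n^C\ee^{-cs}$, and if also $s\leq\ell$ then
\[\abs{\dot H(k)-\dot H(k-1)}\leq Cs\ee^{-cs}.\]
\end{lemma}
\begin{proof}
The weights in Lemma \ref{mixture} are symmetric in $p$ and $q$, so $H(k)$ is an even function of $\gamma$. Writing $\rho_k=\sum_{i<k}\lambda^i/\sum_{i<n}\lambda^i$ shows that $\abs{\ddot H(k)}\leq n^C$, which gives the first bound. For the second, each term of
\[H(k)-1=(\rho_k-1)+\rho_k\sum_{l\geq1}\beta_l^{n-k}\]
has a factor $\lambda^k$ or $\beta_l^{n-k}$, and $\lambda,\beta_l\leq1-\gamma/(m-1)$ for $l\geq1$.

For the last bound, let $\gamma$ be complex and within $1/n$ of $[0,\ell/n]$, and put $s=n\abs\gamma$. Then $\lambda=\exp(-2\gamma+O(\abs\gamma^3))$, and $1-\lambda^n$ vanishes only at $\gamma=0$. It follows that $\rho_{k-1}$ is bounded, that $(1-\lambda)/(1-\lambda^n)$ and $1-\beta_l$ are $O((1+s)/n)$, and that $\lambda^{k-1}$ and $\beta_l^{n-k}$ for $l\geq1$ are $O(\ee^{-cs})$. Therefore
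\[H(k)-H(k-1)=\frac{\lambda^{k-1}(1-\lambda)}{1-\lambda^n}\sum_{l\geq0}\beta_l^{n-k}+\rho_{k-1}\sum_{l\geq1}\beta_l^{n-k}(1-\beta_l)=O(\ee^{-cs}/n).\]
By Cauchy's estimates, its first two derivatives on $[0,\ell/n]$ are $O(\ee^{-cs})$ and $O(n)$. By evenness the first derivative is also $O(s)$, and the bound follows.
\end{proof}

We can now prove the conjecture for large graphs.

\begin{theorem}
For each $m\geq2$ there is an $n_0$ such that, on every connected graph with at least $n_0$ vertices, the expected time to consensus from a uniformly random initial state is strictly increasing in $p\in[0,1/2]$.
\end{theorem}
\begin{proof}
By \eqref{mean} it suffices to show that, for $0<p<1/2$,
\begin{equation}\label{goal}
\sum_kb_kH(k)\dot t_k+\sum_kb_k\dot H(k)t_k<0.
\end{equation}
Suppose first that $s\geq C_1\log n$. If $C_1$ is large, the derivative of $f_{n-1}/f_n=\rho_{n-1}/q$ is at most $-1/2$. So by Lemma \ref{crude} the first sum is at most $-1/(4n)$. By Lemmas \ref{crude} and \ref{weights}, the second is at most $n^C(\ee^{-cs}+\ee^{-cn})$, with constants independent of $C_1$. We fix $C_1$ large enough that \eqref{goal} follows, and assume from now on that $s\leq C_1\log n$.

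Let $A$ be a uniform $k$-set and let $Z$ have law $\Lambda_A$. Define
\begin{align*}
\Gamma_k&=\EE\sum_{x\in A\setminus Z}\big(\tau(A,Z)-\tau(A,Z+x)\big),&\Gamma&=\sum_kb_k\rho_k\Gamma_k,\\
\Pi_k&=\EE\sum_{x\in A\setminus Z}\big(\tau(A-x,Z)-\tau(A,Z)\big),&\Pi&=\sum_kb_k\rho_k\Pi_k.
\end{align*}
In $\Gamma$ and $\Pi$, a pair with $\abs A=k$ and $\abs Z=j$ receives weight
\begin{equation}\label{pairweight}
(mu)^{-n}u^j\pi(Z)\cdot u^{k-j}(1-u)^{n-k}.
\end{equation}
So given $Z$ the other vertices are independently active with probability $u$. The activity of $x\notin Z$ decides whether all vertices are active at time $t$ exactly when $x\in O(Z)$ and the rest of $O(Z)$ is active. Also, if $x\notin Z\cup O(Z)$ and $O(Z+x)\neq O(Z)$, the probability that $A$ contains $x$ and $O(Z+x)$ but not $O(Z)$ is at least $(1-u)u^{\abs{O(Z)}}$. Integrating over $t$ and using Lemma \ref{reverse}, we get
\begin{equation}\label{translate}
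\Pi=(mu)^{-n}\occ R,\qquad\Gamma\geq\tfrac12(mu)^{-n}\occ D.
\end{equation}
Here $1\leq(mu)^{-n}\leq\lambda^{-n}\leq n^C$. By Lemma \ref{short} and \eqref{lower}, $\Gamma\geq n^{-C}$.

We bound the first sum in \eqref{goal} using $\Gamma$. Let $J=\abs Z$ and $P_j=\PP(J=j)$, and let $\tau(k,j)$ be the average of $\tau$ over pairs of sizes $k$ and $j$. It is decreasing in each argument, and
\[\Gamma_k=\sum_{j<k}P_j(k-j)\big(\tau(k,j)-\tau(k,j+1)\big).\]
Let $\sigma(j)$ be the derivative of $\log(\kappa^{-j}\psi_j)$ with respect to $q'$ at $q'=q$. Differentiating \eqref{gain} gives
\begin{equation}\label{cov}
\dot t_k\leq\Cov\big(\sigma(J),\tau(k,J)\big)=-\sum_{j<k}\Cov\big(\sigma(J),\one_{J>j}\big)\big(\tau(k,j)-\tau(k,j+1)\big).
\end{equation}
At $q'=q$ the derivative of $\kappa$ is $-\gamma/q$, and $\psi_{j+1}/\psi_j=\gamma$. By \eqref{psi}, the derivative of this ratio is $2\gamma/q$ for $j=1$, and $(2\gamma+p)/q\geq1$ for $j\geq2$. So $\sigma$ is increasing, and $\sigma(j+2)-\sigma(j)\geq1/\gamma$ for all $j\geq1$. Consequently
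\[\Cov\big(\sigma(J),\one_{J>j}\big)\geq\gamma^{-1}\PP(J\leq j)\PP(J\geq j+2).\]
Suppose that $k$ is central and $j\leq\ell$. For $1\leq i\leq\ell+1$ we have
\[\frac{P_{i+1}}{P_i}=\frac{(k-i)\gamma}{(i+1)p}\geq\frac{cs}\ell.\]
One of $\PP(J\leq j)$, $P_{j+1}$ and $\PP(J\geq j+2)$ is at least $1/3$. In each case the product $\PP(J\leq j)\PP(J\geq j+2)$ is at least $cP_js^2/\ell^2$, so the covariance is at least $cP_jns/\ell^2$.

The other pairs $(k,j)$ make non-positive contributions to \eqref{cov}. By \eqref{pairweight}, their contribution to $\Gamma$ is at most $n^C(2^{-\ell}+\ee^{-cn})=o(\Gamma)$, because $\tau(A,Z)\leq\tau(Z,Z)$ and $\sum_Z\pi(Z)\tau(Z,Z)=\int_0^\infty\PP(R_t\geq1)\,dt=O(n^3)$. Since $H(k)\geq\rho_k$, we conclude that
\begin{equation}\label{first}
\sum_kb_kH(k)\dot t_k\leq-cs\ell^{-2}\Gamma.
\end{equation}

Next we bound the second sum. As $J$ is stochastically increasing in $k$, we have $t_{k-1}\geq t_k$. For $k\geq2$, let $x$ be a uniform vertex of $A$. The event $Z\neq\{x\}$ has probability at least $1/2$. Given this event, $A-x$ is a uniform $(k-1)$-set and $Z-x$ has law $\Lambda_{A-x}$. The conditioning only reduces the relative weight of $J=1$, so it does not increase the mean of $\tau(A,Z)$. Also $\Lambda_A(Z)=(\gamma/p)\Lambda_A(Z-x)$ whenever $x\in Z\neq\{x\}$. Hence
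\begin{align}
0\leq t_{k-1}-t_k&\leq2\EE\Big(\big(\tau(A-x,Z-x)-\tau(A,Z)\big)\one_{Z\neq\{x\}}\Big)\notag\\
&=\frac2k\Big(\Pi_k+\frac\gamma p(\Pi_k+\Gamma_k)\Big).\label{difference}
\end{align}
Let $X$ be a $\operatorname{Bin}(n,1/m)$ variable and put $c_{ik}=\Cov(\one_{X\geq i},\one_{X\geq k})\geq0$. Since $\EE\dot H(X)=0$,
\[\sum_kb_k\dot H(k)t_k=\Cov\big(\dot H(X),t_X\big)=\sum_{i,k\geq1}c_{ik}\big(\dot H(i)-\dot H(i-1)\big)(t_k-t_{k-1}).\]
We have $c_{ik}\leq\ee^{-cn}$ unless both $i$ and $k$ are central, and
\[\sum_ic_{ik}=\Cov(X,\one_{X\geq k})=(1-1/m)kb_k.\]
Using Lemma \ref{weights}, \eqref{difference} and the fact that $\rho_k\geq1/(2m)$ for central $k$, we obtain
\begin{equation}\label{second}
\sum_kb_k\dot H(k)t_k\leq Cs\ee^{-cs}(\Pi+\gamma\Gamma)+s\ee^{-cn}.
\end{equation}

Both $\gamma\Gamma$ and $\ee^{-cn}$ are $o(\ell^{-2}\Gamma)$. By \eqref{translate}, \eqref{first} and \eqref{second}, it therefore remains to check that
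\[\ee^{-cs}\occ R=o\big(\ell^{-2}\occ D\big),\]
uniformly in $G$ and $p$. This follows from Lemma \ref{long} if $s\leq\sqrt{\log n}$. Otherwise it follows from Lemma \ref{short}, since $\ee^{-c\sqrt{\log n}}$ is smaller than any power of $\ell$.
\end{proof}

\end{document}
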